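\documentclass[reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cC}{\mathcal C}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\size}{\operatorname{size}}
\newcommand{\E}{\mathbb E}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\begin{document}
\title[Matrix algebras are not finitely primary]{A decomposition theorem for operators on the trace class and finite-dimensional primariness of matrix algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The finite-dimensional primariness problem asks whether, in every well bounded decomposition of $\ell_p^n$ into two summands, one summand is well isomorphic to some $\ell_p^k$. We answer its analogue for the matrix algebras $M_n$ and the trace classes $\cC_1^n$ in the negative. In the operator norm, both the symmetric and the antisymmetric $n\times n$ matrices are at Banach--Mazur distance at least $c(\log\log n)^{1/3}$ from every $C^*$-algebra. The proof rests on a decomposition of an arbitrary operator on $\cC_1^n$ into a completely bounded part, a transposed completely bounded part and a remainder of small normalized trace norm. We also classify the finite-dimensional Cartan factors up to uniform isomorphism, and show that the dimension-free commutator theorem for trace zero matrices fails for operators on $\cC_1^n$.
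\end{abstract}

\maketitle

\section{Introduction}

\subsection{Primariness in finite dimensions}

A Banach space is \emph{primary} if it is isomorphic to one of the summands whenever it is written as a direct sum of two closed subspaces. The basic examples are due to Pe{\l}czy\'nski \cite{Pe}, Lindenstrauss \cite{Li}, Arazy \cite{Ar80} and Blower \cite{Bl}.

\begin{theorem}
The spaces $\ell_p$, $1\le p\le\infty$, the trace class $\cC_1$ and the algebra $\mathcal B(\ell_2)$ are primary.
\end{theorem}

One first finds a complemented copy of the whole space in one summand, and then applies Pe{\l}czy\'nski's decomposition method. The first step has finite-dimensional versions; Blower's proof, for instance, goes through one for matrix algebras. The second step uses infinitely many copies of the space, and it is much less clear what remains of it in finite dimensions. This is the finite-dimensional primariness problem:
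\begin{quote}
\emph{if $P$ is a projection on $\ell_p^n$, is its range or its kernel isomorphic to some $\ell_p^k$, with a constant depending only on $p$ and $\norm P$?}
\end{quote}
Finite-dimensional decomposition methods for $\ell_p^n$ were developed by Bennett, Dor, Goodman, Johnson and Newman \cite{BDGJN}, Bourgain and Tzafriri \cite{BT}, and Johnson and Schechtman \cite{JS91}; see also the survey \cite{JS01}. The answer is positive, for example, when one summand is Euclidean or has small dimension \cite{JS91}.

We consider the same problem for the algebra $M_n$ of complex $n\times n$ matrices. The dimension of a summand need not be a square, so the question has to allow direct sums of matrix algebras.

\begin{question}\label{q}
If $P$ is a projection on $M_n$, is its range or its kernel isomorphic to a finite-dimensional $C^*$-algebra, with a constant depending only on $\norm P$?
\end{question}

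The answer is negative, even for contractive projections and even if rectangular blocks are allowed. Let $M_{a,b}$, $\Sym_n$ and $\Alt_n$ denote the $a\times b$ matrices and the symmetric and antisymmetric $n\times n$ matrices, all with the operator norm. A \emph{rectangular space} is a finite $\ell_\infty$-sum $X=\bigoplus_iM_{a_i,b_i}$, and we put $\size X=\sum_i\max\{a_i,b_i\}$. Every finite-dimensional $C^*$-algebra is a rectangular space. We write $d$ for the Banach--Mazur distance.

\begin{theorem}\label{main}
There is an absolute constant $c>0$ with the following property. Let $n\ge3$ and let $Z$ be either summand in $M_n=\Sym_n+\Alt_n$. Then
\[
d(Z,Y)\ge c(\log\log n)^{1/3}
\]
for every rectangular space $Y$. More generally, for all rectangular spaces $X$ and $Y$,
\begin{equation}\label{stable}
d(Z\oplus_\infty X,Y)\ge c\left(\frac{n\log\log n}{n+\size X}\right)^{1/3}.
\end{equation}
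\end{theorem}

By duality, the same holds for the trace class $\cC_1^n$, with $\ell_1$-sums of rectangular trace classes. Estimate \eqref{stable} says that a bounded number of extra copies of $M_n$ does not repair the decomposition method. About $\log n$ copies do suffice (Proposition~\ref{upper}), so the obstruction is really finite-dimensional.

We have not found Question~\ref{q} formulated in print, and we know of no earlier lower bound for these distances that tends to infinity. Our argument depends on the transposition. It does not settle the original problem for $\ell_p^n$, nor the primariness of general symmetric operator ideals, for which \cite{Ar80} gives the first of the two steps above.

\subsection{A decomposition theorem and its applications}

Arazy \cite{Ar81} described isomorphic embeddings of operator ideals on suitable subspaces. Huang, Sukochev and Yu \cite[Section 5]{HSY} showed that, on a suitable copy of $\cC_1$, every operator on $\cC_1$ is close to a map $x\mapsto(b\otimes x)\oplus(c\otimes x^t)$. Such results discard most of the space, and so do not distinguish $\Sym_n$ from $\Alt_n$. We prove a decomposition into a direct and a transposed part which holds on all of $\cC_1^n$, with an error that is small only on average. If $F$ is the transposition, then every contraction $T$ on $\cC_1^n$ can be written as
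\[
T=A+BF+J,
\]
where $A$ and $B$ have completely bounded norm $O(1)$ and the mean of the $n^2$ singular values of $J$ is $O(n^{-1/2})$ (Theorem~\ref{dec}). The tools are the iterated noncommutative Khintchine inequality of Haagerup and Pisier \cite{HP} and a change of density.

The quantity that distinguishes the spaces in Theorem~\ref{main} is $n^{-1}\operatorname{Tr}(BF)$, an analogue of the Frobenius--Schur indicator. It is not determined by $T$. However, it can be truncated in such a way that it almost vanishes on a given commutator (Theorem~\ref{index}). Besides Theorem~\ref{main}, this has the following consequences.

\begin{itemize}
\item \textbf{Classification of Cartan factors.} The spaces of all, of symmetric and of antisymmetric operators on $\ell_2$ are isomorphic, by the decomposition method. Their finite-dimensional versions are not uniformly isomorphic. In particular, although $\Sym_n$ and $\Alt_{n+1}$ have the same dimension,
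\[
d(\Sym_n,\Alt_{n+1})\ge c\log\log n .
\]
For factors of large rank, the dimension, the order of magnitude of the rank and the Cartan type form a complete set of invariants (Theorem~\ref{cartan}). For distances between different Schatten norms, see Tomczak-Jaegermann \cite{TJ}.

\item \textbf{Commutators.} Johnson, Ozawa and Schechtman \cite{JOS} asked whether every trace zero operator $R$ on $\ell_2^n$ is a commutator $[S,T]$ with $\norm S\norm T\le C\norm R$. This was recently proved by Shen, Wang and Zhi \cite{SWZ} and by Tran \cite{Tr}. The corresponding statement is false for operators on $\cC_1^n$ and on $M_n$ (Corollary~\ref{comm}).
\end{itemize}

\section{Preliminaries}

Scalars are complex, and direct sums of normed spaces are $\ell_\infty$-sums. Spaces of different dimensions are at distance $\infty$. The notation $\alpha\lesssim\beta$ means $\alpha\le C\beta$ with an absolute constant $C$. The space $\cC_1^n$ is $M_n$ with the usual trace norm $\norm\cdot_1$.

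\subsection{Operators as tensors}

We identify the matrix $\xi\eta^t$ with $\xi\otimes\eta\in\mathbb C^n\otimes\mathbb C^n$. Linear maps on $n\times n$ matrices then form the algebra $M_n\otimes M_n$, in which $a\otimes b$ is the map $x\mapsto axb^t$. The transposition $F$ satisfies
\[
FX=X^\flat F,\qquad\text{where }(a\otimes b)^\flat=b\otimes a .
\]

Let $\tau$ be the normalized trace on $M_n$, and put $\langle X,Y\rangle=(\tau\otimes\tau)(XY)$. Single bars $|\cdot|_p$ denote Schatten (quasi-)norms for the \emph{normalized} traces on $M_n$ and $M_n\otimes M_n$; thus $|\cdot|_\infty$ is the $C^*$-norm. We use the standard inequalities (see \cite{FK})
\begin{equation}\label{holder}
|XY|_{1/2}\le|X|_1|Y|_1,\qquad
|X+Y|_{1/2}^{1/2}\le|X|_{1/2}^{1/2}+|Y|_{1/2}^{1/2},\qquad
|X|_1\le|X|_{1/2}^{1/3}|X|_2^{2/3}.
\end{equation}

Let $|\cdot|_\pi$ and $|\cdot|_\varepsilon$ be the projective and injective tensor norms of two copies of the Hilbert space $(M_n,|\cdot|_2)$. The \emph{length} of a tensor is the least number of elementary tensors of which it is the sum. If $W=G+D$ has length at most $k$, then
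\begin{equation}\label{length}
|W|_\pi\le k|G|_\varepsilon+|D|_\pi .
\end{equation}
To see this, apply in the first factor an orthogonal projection of rank at most $k$ which fixes $W$.

Finally, put
\[
\norm X_h=\inf\Big\{\Big|\sum_ka_k^*a_k\Big|_\infty^{1/2}\Big|\sum_kb_k^*b_k\Big|_\infty^{1/2}:X=\sum_ka_k\otimes b_k\Big\},
\qquad
m\Big(\sum_ka_k\otimes b_k\Big)=\sum_k\tau(a_kb_k).
\]
Then $m(X)=n\,(\tau\otimes\tau)(XF)$. The number $\norm X_h$ is the Haagerup tensor norm of $\sum a_k^t\otimes b_k$. In particular, it is a norm, the infimum is attained, and it equals the completely bounded norm of $X$ on $\cC_1^n$; see \cite{ER}. The definitions give
\begin{equation}\label{easy}
\norm{XY}_h\le\norm X_h\norm Y_h,\qquad \norm{X^\flat}_h=\norm X_h,\qquad
\max\{|X|_2,|m(X)|\}\le|X|_\pi\le\norm X_h .
\end{equation}

\begin{lemma}\label{weak}
Put $|X|_w=\sup\{|\langle X,f\otimes g\rangle|:|f|_\infty,|g|_\infty\le1\}$. Then
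\[
|X|_w\le|X|_1,\qquad |XF|_w\le n^{-1}|X|_\pi,\qquad |X|_\varepsilon\le3\norm X_h^{2/3}|X|_w^{1/3}.
\]
\end{lemma}

\begin{proof}
The first inequality is clear. The second follows from $\langle(a\otimes b)F,f\otimes g\rangle=n^{-1}\tau(agbf)$.

For the third, note that $|\sum\alpha_ka_k|_\infty\le|\sum a_k^*a_k|_\infty^{1/2}$ when $\sum|\alpha_k|^2\le1$. Hence
\[
\Big(\sum_k|\tau(a_kf)|^2\Big)^{1/2}\le\Big|\sum_k a_k^*a_k\Big|_\infty^{1/2}|f|_1,
\]
and the Cauchy--Schwarz inequality gives $|\langle X,f\otimes g\rangle|\le\norm X_h|f|_1|g|_1$. Let $|f|_2,|g|_2\le1$ and $t>0$. Splitting the singular values at $t$, write $f=f'+f''$ with $|f'|_\infty\le t$, $|f'|_1\le1$ and $|f''|_1\le1/t$. Split $g$ in the same way. Since $f\otimes g=f'\otimes g'+f''\otimes g+f'\otimes g''$, we get
\[
|\langle X,f\otimes g\rangle|\le t^2|X|_w+2t^{-1}\norm X_h .
\]
For $X\ne0$, take $t^3=\norm X_h/|X|_w$.
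\end{proof}

\subsection{Three known inequalities}

Throughout, $z=(z_i)$ and $z'=(z'_j)$ are random vectors whose coordinates are all independent and uniformly distributed on the unit circle. The first result is the two-index form \cite[Section 3]{HP} of the Khintchine inequality of Lust-Piquard and Pisier \cite{LPP}.

\begin{theorem}\label{khin}
There is an absolute constant $K$ such that every finite family $(y_{ij})$ in $\cC_1^n$ has a decomposition $y_{ij}=a_{ij}+b_{ij}+c_{ij}+d_{ij}$ with
\begin{multline*}
\Big\|\sum e_{ij}\otimes a_{ij}\Big\|_1+\Big\|\sum e_{ji}\otimes b_{ij}\Big\|_1
+\Big\|\Big(\sum c_{ij}^*c_{ij}\Big)^{1/2}\Big\|_1+\Big\|\Big(\sum d_{ij}d_{ij}^*\Big)^{1/2}\Big\|_1\\
\le K\,\E\Big\|\sum z_iz'_jy_{ij}\Big\|_1 .
\end{multline*}
\end{theorem}

The second describes the dual of the Haagerup norm \cite{EK}.

\begin{theorem}\label{dom}
If $u$ is a linear functional on $M_n\otimes M_n$ with $|u(X)|\le\norm X_h$ for all $X$, then there are states $\omega_1,\omega_2$ on $M_n$ such that $|u(a\otimes b)|^2\le\omega_1(a^*a)\,\omega_2(b^*b)$ for all $a,b$.
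\end{theorem}

The third is Pisier's noncommutative little Grothendieck inequality, with Haagerup's constant \cite[Appendix]{Ha}.

\begin{theorem}\label{gt}
If $Q$ is an operator from $M_n$ to a Hilbert space, then for every finite family $(x_\alpha)$ in $M_n$,
\[
\sum_\alpha\norm{Qx_\alpha}^2\le\norm Q^2\Big(\Big|\sum_\alpha x_\alpha^*x_\alpha\Big|_\infty+\Big|\sum_\alpha x_\alpha x_\alpha^*\Big|_\infty\Big).
\]
\end{theorem}

\section{Decompositions of operators on $\cC_1^n$}

In this section and the next, $\norm T$ is the norm of $T\in M_n\otimes M_n$ as an operator on $\cC_1^n$.

\begin{lemma}\label{first}
Let $T\in M_n\otimes M_n$ and $h\in M_n$. Then $T(h\otimes h)=A+BF+J$, where
\[
|A|_\pi+|B|_\pi+\sqrt n\,|J|_1\le K\norm T|h|_2^2 .
\]
\end{lemma}

\begin{proof}
Let $y_{ij}$ be the image of $e_{ij}$ under $T(h\otimes h)$. Then
\begin{equation}\label{average}
\E\Big\|\sum z_iz'_jy_{ij}\Big\|_1\le\norm T\,\E\norm{hz}\,\E\norm{hz'}\le n\norm T|h|_2^2 .
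\end{equation}
Apply Theorem~\ref{khin} and define linear maps by
\[
Ae_{ij}=a_{ij},\qquad Be_{ji}=b_{ij},\qquad J'e_{ij}=c_{ij},\qquad J''e_{ij}=d_{ij}.
\]
Thus $T(h\otimes h)=A+BF+J'+J''$.

The map $v(a)=n^{-1/2}\sum_ie_i\otimes ae_i$ is unitary from $(M_n,|\cdot|_2)$ onto $\mathbb C^n\otimes\mathbb C^n$, and
\[
\sum_{i,j}e_{ij}\otimes ae_{ij}b^t=n\,v(a)v(b)^t .
\]
So the first two terms in Theorem~\ref{khin} equal $n|A|_\pi$ and $n|B|_\pi$.

Write $(\sum c_{ij}^*c_{ij})^{1/2}=\sum_r\lambda_rp_r$, where the $p_r$ are rank one orthogonal projections with sum $1$. Then $J'$ is the sum of the maps $x\mapsto(J'x)p_r$. As an operator on $\mathbb C^n\otimes\mathbb C^n$, the $r$th map has rank at most $n$ and unnormalized Hilbert--Schmidt norm $\lambda_r$. Hence $n^2|J'|_1\le\sqrt n\sum_r\lambda_r$, and the third term in Theorem~\ref{khin} is at least $n^{3/2}|J'|_1$. Likewise the fourth is at least $n^{3/2}|J''|_1$. Put $J=J'+J''$ and use \eqref{average}.
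\end{proof}

A change of density upgrades the projective norm to the Haagerup norm.

\begin{theorem}\label{dec}
Every operator $T$ on $\cC_1^n$ can be written as $T=A+BF+J$, where
\[
\norm A_h+\norm B_h+\sqrt n\,|J|_1\le5K\norm T .
\]
\end{theorem}

\begin{proof}
The minimum of the left-hand side over all decompositions is a norm on $M_n\otimes M_n$. Let $\langle\cdot,Y\rangle$ be a functional of norm at most one for it. By the Hahn--Banach theorem, it suffices to show that $|\langle T,Y\rangle|\le5K\norm T$.

We have $|Y|_\infty\le\sqrt n$, and Theorem~\ref{dom} gives states $\omega_1,\dots,\omega_4$ with
\[
|\langle a\otimes b,Y\rangle|^2\le\omega_1(a^*a)\omega_2(b^*b),\qquad
|\langle(a\otimes b)F,Y\rangle|^2\le\omega_3(a^*a)\omega_4(b^*b).
\]
Define a positive matrix $h$ by $\tau(h^2\,\cdot\,)=\tau+\omega_1+\dots+\omega_4$. Then $h\ge1$, $|h|_2^2=5$, and $\omega_i(h^{-1}a^*ah^{-1})\le|a|_2^2$ for all $i$ and $a$. Put $Y'=(h^{-1}\otimes h^{-1})Y$. Since $F$ commutes with $h^{-1}\otimes h^{-1}$,
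\[
|\langle a\otimes b,Y'\rangle|\le|a|_2|b|_2,\qquad
|\langle(a\otimes b)F,Y'\rangle|\le|a|_2|b|_2,\qquad |Y'|_\infty\le\sqrt n .
\]
With the decomposition of $T(h\otimes h)$ from Lemma~\ref{first}, we conclude that
\[
|\langle T,Y\rangle|=|\langle T(h\otimes h),Y'\rangle|\le|A|_\pi+|B|_\pi+\sqrt n\,|J|_1\le5K\norm T.\qedhere
\]
\end{proof}

\begin{remark}\label{diag}
The number $m(B)$ depends on the decomposition. The diagonal projection $D=\sum_ie_{ii}\otimes e_{ii}$ satisfies $D=DF$, $\norm D_h=1$ and $m(D)=1$, so it can be moved between $A$ and $B$. Note that $D$ has length $n$. This is the reason for the assumption on the length of $B_0$ in the next theorem.
\end{remark}

\section{Commutators on $\cC_1^n$}

The following is the main estimate of the paper.

\begin{theorem}\label{index}
Let $n\ge3$, and let $S,T$ be operators on $\cC_1^n$ such that
\[
ST-TS=A_0+B_0F,
\]
where $\norm{A_0}_h,\norm{B_0}_h\le2$ and $B_0$ has length at most $2$. Then
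\[
|m(B_0)|\lesssim\frac{\max\{1,\norm S\norm T\}}{\log\log n}.
\]
\end{theorem}

\begin{proof}
Since $|m(B_0)|\le2$, we may assume that $n$ is large. Divide the commutator by $\max\{1,25K^2\norm S\norm T\}$ and rescale its factors. This reduces the theorem to the case $\norm S,\norm T\le(5K)^{-1}$. By Theorem~\ref{dec},
\[
S=S'+J_1,\qquad T=T'+J_2,\qquad S'=A_1+B_1F,\qquad T'=A_2+B_2F,
\]
with $\norm{A_i}_h,\norm{B_i}_h\le1$ and $|J_i|_1\le n^{-1/2}$.

\medskip\noindent\textbf{Step 1: removing the remainders.}
We have $[S',T']=A_*+B_*F$, where
\begin{align*}
A_*&=A_1A_2+B_1B_2^\flat-A_2A_1-B_2B_1^\flat,\\
B_*&=A_1B_2+B_1A_2^\flat-A_2B_1-B_2A_1^\flat .
\end{align*}
By \eqref{easy}, $\norm{A_*}_h,\norm{B_*}_h\le4$. Put
\[
\Delta=(A_*-A_0)+(B_*-B_0)F=-[J_1,T']-[S',J_2]-[J_1,J_2].
\]
The first expression gives $|\Delta|_2\le12$. The second, together with \eqref{holder} and $|S'|_1,|T'|_1\le2$, gives $|\Delta|_{1/2}\lesssim n^{-1/2}$. Hence $|\Delta|_1\lesssim n^{-1/6}$, again by \eqref{holder}. Since $B_*-B_0=\Delta F-(A_*-A_0)F$, Lemma~\ref{weak} yields
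\begin{equation}\label{wsmall}
|B_*-B_0|_w\le|\Delta|_1+6/n\lesssim n^{-1/6}.
\end{equation}

\medskip\noindent\textbf{Step 2: termwise cancellation.}
Choose finite representations
\[
A_1=\sum_ka_k\otimes b_k,\quad B_1=\sum_kc_k\otimes d_k,\quad
A_2=\sum_la'_l\otimes b'_l,\quad B_2=\sum_lc'_l\otimes d'_l,
\]
in which each of the eight families $(x_k)$ satisfies $\sum x_k^*x_k\le1$. Extend the families by zeros.

Applying a unitary scalar matrix to $(a_k)$ and its complex conjugate to $(b_k)$ does not change $A_1$, $\sum a_k^*a_k$ or $\sum b_k^*b_k$. So we may assume that the $a_k$ are orthogonal in $(M_n,|\cdot|_2)$ and that their norms are nonincreasing. Then $|a_k|_2^2\le1/k$, and
\begin{equation}\label{tail}
\Big|\sum_{k>s}a_k\otimes b_k\Big|_2^2=\sum_{k>s}|a_k|_2^2|b_k|_2^2\le\frac1s\qquad(s\ge1).
\end{equation}
Arrange the same for $B_1$, $A_2$ and $B_2$.

Now $B_*=\sum_{k,l}Z_{kl}$, where
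\[
Z_{kl}=a_kc'_l\otimes b_kd'_l+c_kb'_l\otimes d_ka'_l-a'_lc_k\otimes b'_ld_k-c'_lb_k\otimes d'_la_k .
\]
Since $\tau$ is a trace,
\begin{equation}\label{cancel}
m(Z_{kl})=\tau(a_kc'_lb_kd'_l)+\tau(c_kb'_ld_ka'_l)-\tau(a'_lc_kb'_ld_k)-\tau(c'_lb_kd'_la_k)=0 .
\end{equation}
Also $\sum_{k,l}|a_kc'_l|_2^2\le1$, and similarly for the other seven products. By the Cauchy--Schwarz inequality,
\begin{equation}\label{mass}
\sum_{k,l}|Z_{kl}|_\pi\le4 .
\end{equation}

\medskip\noindent\textbf{Step 3: choosing a truncation.}
Put $r_0=\lceil\log n\rceil$ and $r_{j+1}=r_j^{18}$. Let $L$ be the largest integer with $r_L\le n^{1/3}$. Then $L\gtrsim\log\log n$. By \eqref{mass}, there is $0\le j<L$ such that, with $r=r_j$ and $s=r^{18}$,
\[
\sum_{r<\max\{k,l\}\le s}|Z_{kl}|_\pi\le4/L .
\]
Write $B_*=Z'+Z''+Z'''$, where the three terms collect the $Z_{kl}$ with $\max\{k,l\}$ in $[1,r]$, $(r,s]$ and $(s,\infty)$, respectively. Then:
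\begin{enumerate}
\item $Z'$ has length at most $4r^2$, and $m(Z')=0$ by \eqref{cancel};
\item $|Z''|_\pi\le4/L$;
\item $\norm{Z'''}_h\le8$ and $|Z'''|_1\le8s^{-1/2}$.
\end{enumerate}
To check (3), let the superscripts $\le$ and $>$ denote the parts of a representation with index at most $s$ and greater than $s$. The contribution of $A_1B_2$ to $Z'''$ is $A_1^>B_2+A_1^\le B_2^>$. Each of these two products has Haagerup norm at most $1$. Each has $|\cdot|_1$-norm at most $s^{-1/2}$, by \eqref{tail} and $|XY|_1\le|X|_2|Y|_2$. The other three terms of $B_*$ are treated in the same way.

Put $G=B_*-B_0-Z'''$. Then $\norm G_h\le14$. Since $s\le n^{1/3}$, (3) and \eqref{wsmall} give $|G|_w\lesssim s^{-1/2}$. By Lemma~\ref{weak},
\[
|G|_\varepsilon\lesssim s^{-1/6}=r^{-3}.
\]
The tensor $Z'-B_0=G-Z''$ has length at most $4r^2+2$. Therefore, by (1), (2) and \eqref{length},
\[
|m(B_0)|=|m(Z'-B_0)|\le(4r^2+2)|G|_\varepsilon+\frac4L\lesssim\frac1r+\frac1L\lesssim\frac1{\log\log n}.\qedhere
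\]
\end{proof}

\begin{remark}\label{dual}
Theorem~\ref{index} also holds when $\norm S$ and $\norm T$ are computed on $M_n$. Indeed, take adjoints for the bilinear pairing $\sum x_{ij}y_{ij}$ between $M_n$ and $\cC_1^n$, provided that $[S,T]$ is equal to its own adjoint. Then $[S,T]=[T^\dagger,S^\dagger]$, and $S^\dagger,T^\dagger$ have the same norms on $\cC_1^n$ as $S,T$ have on $M_n$. We assert and use the version for $M_n$ only under this proviso. It holds for all the commutators below.
\end{remark}

Let $D$ be the diagonal projection. The operator $F-D$ has trace $n-n=0$, and its norm on $\cC_1^n$ and on $M_n$ lies between $1$ and $2$ for $n\ge2$.

\begin{corollary}\label{comm}
For $n\ge3$, with operator norms taken either on $\cC_1^n$ or on $M_n$,
\[
\log\log n\lesssim\inf\{\norm S\norm T:[S,T]=F-D\}\lesssim(\log n)^2 .
\]
\end{corollary}

\begin{proof}
If $[S,T]=F-D$, then $\norm S\norm T\ge1/2$. The lower bound follows from Theorem~\ref{index} and Remark~\ref{dual}, with $A_0=-D$ and $B_0=1\otimes1$.

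Let $\sigma$ multiply the $(i,j)$ entry by $\operatorname{sign}(i-j)$. Then $\norm\sigma\lesssim\log n$, by the estimate for the triangular projection \cite{KP}. Since $F\sigma=-\sigma F$ and $\sigma^2=I-D$, we have $[\sigma,\sigma F]=2(F-D)$.
\end{proof}

\begin{remark}
On the Schatten classes $\cC_p^n$, $1<p<\infty$, the norm of $\sigma$ is bounded independently of $n$ \cite{GK}. So Theorem~\ref{index} has no analogue there.
\end{remark}

\section{Complemented subspaces of $M_n$}

\subsection{The answer to Question~\ref{q}}

We first bound the size of a rectangular space that is well complemented in a matrix algebra.

\begin{lemma}\label{size}
Let $Y$ be a rectangular space. Suppose that $V:Y\to M_N$ and $Q:M_N\to Y$ satisfy $QV=I_Y$, $\norm V\le\lambda$ and $\norm Q\le1$. Then $\size Y\le8\lambda^2N$.
\end{lemma}

\begin{proof}
Keeping one longest row or column of each block, we may assume that $Y=\bigoplus_i\ell_2^{h_i}$, where $\sum h_i$ is the original size. Let $x_{i\alpha}$, $1\le\alpha\le h_i$, be the images under $V$ of an orthonormal basis of the $i$th summand. Put $u_i=\sum_\alpha x_{i\alpha}^*x_{i\alpha}$ and $w_i=\sum_\alpha x_{i\alpha}x_{i\alpha}^*$. Theorem~\ref{gt}, applied to the $i$th coordinate of $Q$, gives
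\[
h_i\le|u_i|_\infty+|w_i|_\infty .
\]

Let $\Lambda=\{i:|u_i|_\infty\ge h_i/2\}$. For $i\in\Lambda$, choose a unit vector $\eta_i$ with $u_i\ge(h_i/2)\eta_i\eta_i^*$. For all unit vectors $\xi,\eta\in\mathbb C^N$, the functional $y\mapsto(V(y)\eta\,|\,\xi)$ has norm at most $\lambda$, that is,
\begin{equation}\label{functional}
\sum_i\Big(\sum_\alpha|(x_{i\alpha}\eta\,|\,\xi)|^2\Big)^{1/2}\le\lambda .
\end{equation}
For vectors $v_j$ in a Hilbert space, expanding the square shows that $\E\norm{\sum z_jv_j}^4\le2(\sum\norm{v_j}^2)^2$. By H\"older's inequality, $\E\norm{\sum z_jv_j}\ge2^{-1/2}(\sum\norm{v_j}^2)^{1/2}$. Averaging \eqref{functional} over $\xi=N^{-1/2}z$ therefore gives
\[
\lambda\sqrt N\ge2^{-1/2}\sum_{i\in\Lambda}(u_i\eta\,|\,\eta)^{1/2}\ge\frac12\sum_{i\in\Lambda}\sqrt{h_i}\,|(\eta\,|\,\eta_i)| .
\]
As $\eta$ is arbitrary, $\norm{\sum_{i\in\Lambda}\pm\sqrt{h_i}\,\eta_i}\le2\lambda\sqrt N$ for all choices of signs. Squaring and averaging over the signs, we get $\sum_{i\in\Lambda}h_i\le4\lambda^2N$.

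For $i\notin\Lambda$ we have $|w_i|_\infty\ge h_i/2$. The same argument for $y\mapsto V(y)^t$ gives $\sum_{i\notin\Lambda}h_i\le4\lambda^2N$.
\end{proof}

We shall use the following standard observation. Let $P,Q$ be contractive projections on $M_N$, and let $U$ be an isomorphism from the range of $P$ onto the range of $Q$. Then
\begin{equation}\label{PQ}
P-Q=[U^{-1}Q,UP],\qquad\norm{U^{-1}Q}\norm{UP}\le\norm{U^{-1}}\norm U .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
It suffices to prove \eqref{stable}, allowing $X=\{0\}$. Suppose that $\lambda=d(Z\oplus X,Y)$ is finite, and put $N_0=n+\size X$. Placing the blocks along the diagonal realizes $Z\oplus X$ as a contractively complemented subspace of $M_{N_0}$. By Lemma~\ref{size}, $\size Y\le8\lambda^2N_0$.

Put $N=\lfloor8\lambda^2N_0\rfloor$. Then $Z\oplus X$ and $Y$ are isometric to the ranges of contractive projections on $M_N$ of the form
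\[
P=\tfrac12(p\otimes p)(I\pm F)+\sum_ip_i\otimes q_i,\qquad Q=\sum_jp'_j\otimes q'_j .
\]
Here all the matrices are diagonal projections, $p$ has rank $n$, and each of the families $\{p,p_i\}$, $\{p,q_i\}$, $\{p'_j\}$, $\{q'_j\}$ is pairwise orthogonal. Hence
\[
P-Q=A_0+B_0F,\qquad\norm{A_0}_h\le2,\qquad B_0=\pm\tfrac12\,p\otimes p .
\]
Both $P$ and $Q$ equal their adjoints for the bilinear pairing. By \eqref{PQ}, Theorem~\ref{index} and Remark~\ref{dual},
\[
\frac n{16\lambda^2N_0}\le\frac n{2N}=|m(B_0)|\lesssim\frac\lambda{\log\log N}\le\frac\lambda{\log\log n}.
\]
This is \eqref{stable}.
\end{proof}

From now on, $X\approx Y$ means that $d(X,Y)$ is bounded by an absolute constant. Relations with a common constant can be added over any finite index set, since all sums are $\ell_\infty$-sums.

By \eqref{stable}, a relation $\Sym_n\oplus X\approx Y$ with rectangular $X,Y$ forces $\size X\gtrsim n\log\log n$ for large $n$. In the other direction we have the following result. Its proof, like that of Proposition~\ref{rect}, uses the telescoping idea behind the finite-dimensional decomposition method of \cite{BDGJN}.

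\begin{proposition}\label{upper}
If $n=2^L$, there are finite-dimensional $C^*$-algebras $X$ and $Y$ with $\size X\le n\log_2n$ and $\Sym_n\oplus X\approx Y$.
\end{proposition}

\begin{proof}
Let $U_l$ and $V_l$ be the sums of $2^l$ copies of $\Sym_{n/2^l}$ and of $\Alt_{n/2^l}$, respectively. Let $W_l$ be the sum of $2^l$ copies of $M_{n/2^{l+1}}$. Since $\Sym_{2k}\approx\Sym_k\oplus\Sym_k\oplus M_k$, we have $U_l\approx U_{l+1}\oplus W_l$ for $0\le l<L$. Adding these relations gives
\[
\Sym_n\oplus\bigoplus_{0<l<L}U_l\approx\bigoplus_{0<l<L}U_l\oplus\ell_\infty^n\oplus\bigoplus_{0\le l<L}W_l .
\]
Add $\bigoplus_{0<l<L}V_l$ to both sides and use $\Sym_k\oplus\Alt_k\approx M_k$.
\end{proof}

We do not know the correct order between $n\log\log n$ and $n\log n$.

\subsection{Uniform classification of Cartan factors}

The spaces $M_{a,b}$, $\Alt_n$ and $\Sym_n$ are the finite-dimensional Cartan factors of types I, II and III. Their ranks are $\min\{a,b\}$, $\lfloor n/2\rfloor$ and $n$. The remaining Cartan factors have rank at most $3$ and are uniformly isomorphic to Hilbert spaces, so we leave them aside. We begin with type I.

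\begin{proposition}\label{rect}
For every $\rho\ge1$ there is $C(\rho)$ such that $d(M_{a,b},M_{a',b'})\le C(\rho)$ whenever $ab=a'b'$, $b\le a$, $b'\le a'$ and $b\le b'\le\rho b$.
\end{proposition}

\begin{proof}
Note that $b\le b'\le a'\le a\le\rho a'$. If $b<32$, comparison with the Hilbert--Schmidt norms bounds the distance by $\sqrt{bb'}\le32\sqrt\rho$.

Suppose that $b\ge32$. Let $u$ and $v=2^L$ be the largest powers of two not exceeding $a'/16$ and $b/16$, respectively. Then $u\ge v$. Put $R_l=M_{u/2^l,v/2^l}$ for $0\le l\le L$, and write $R_l^e$ for the sum of $e$ copies of $R_l$. An \emph{$l$-remainder} is a sum of three possibly empty subrectangles of $R_l$, of which the first has full height and the second has full width.

Cut $M_{a,b}$ along a grid of mesh $u\times v$. Put the incomplete pieces of full height side by side and cut them again, and do the same with the incomplete pieces of full width. This turns $M_{a,b}$ into a sum of at least $256$ copies of $R_0$ and a $0$-remainder. The number of pieces, and hence the distortion, is bounded in terms of $\rho$. Treat $M_{a',b'}$ in the same way. The dimensions agree, so the two numbers of copies of $R_0$ differ by at most $3$. Thus the two spaces are isomorphic, with constants depending only on $\rho$, to
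\begin{equation}\label{start}
R_0^e\oplus U_0\qquad\text{and}\qquad R_0^e\oplus V_0 .
\end{equation}
Here $e\ge256$, $\dim U_0=\dim V_0$, and each of $U_0,V_0$ is the sum of a $0$-remainder and at most three copies of $R_0$.

Repeat this operation on $U_l$ and $V_l$ with the mesh halved. In each of them, at most one of the new pieces has neither full height nor full width. We obtain
\[
U_l\approx W_l\oplus U_{l+1},\qquad V_l\approx W_l\oplus V_{l+1}\qquad(0\le l<L),
\]
where $W_l$ is a sum of copies of $R_{l+1}$, and $U_{l+1},V_{l+1}$ have equal dimension and each consist of an $(l+1)$-remainder and at most three copies of $R_{l+1}$. In particular,
\[
U_l\oplus V_{l+1}\approx V_l\oplus U_{l+1}\qquad(0\le l<L).
\]
Also $U_L\approx V_L$, because $R_L$ has one column and so each space is a sum of at most six Hilbert spaces. Adding all these relations gives
\[
U_0\oplus E\approx V_0\oplus E,\qquad E=\bigoplus_{l=1}^L(U_l\oplus V_l).
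\]

The blocks of $E$ have total height at most $12u$ and total width at most $12v$. So $E$ is contractively complemented in $M_{12u,12v}\approx R_0^{144}$. Hence $R_0^e\approx E\oplus E'$ for some space $E'$, and the two spaces in \eqref{start} are isomorphic with an absolute constant.
\end{proof}

\begin{theorem}\label{cartan}
Let $X$ and $Y$ be Cartan factors of types {\rm I}, {\rm II} or {\rm III} with the same finite dimension. Let their ranks be $r\le s$, where $s\ge3$.
\begin{enumerate}
\item If the types are different, then $d(X,Y)\gtrsim(\log\log s)^{1/3}$. Moreover, for $n\ge3$,
\[
d(\Sym_n,\Alt_{n+1})\gtrsim\log\log n .
\]
\item If the types agree, then $d(X,Y)\ge\sqrt{s/r}$, and $d(X,Y)\le C(\rho)$ whenever $s\le\rho r$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Suppose that one space is of type I and the other is $\Sym_n$ or $\Alt_n$. Then $s\le n$, and Theorem~\ref{main} applies.

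Otherwise the spaces are $\Sym_n$ and $\Alt_{n+1}$, with $s=n$. They are the ranges of the projections $P=\frac12(p\otimes p)(I+F)$ and $Q=\frac12(I-F)$ on $M_{n+1}$, where $p$ is a diagonal projection of rank $n$. We have $P-Q=A_0+B_0F$ with
\[
A_0=\tfrac12(p\otimes p-1\otimes1),\qquad B_0=\tfrac12(p\otimes p+1\otimes1),\qquad m(B_0)\ge\tfrac12 .
\]
Now apply \eqref{PQ}, Theorem~\ref{index} and Remark~\ref{dual}.

(2) Factors of type II or III are determined by their type and dimension, so only type I has to be considered. A factor of type I and rank $r$ contains $\ell_\infty^r$ isometrically, and its norm is $\sqrt r$-equivalent to the Hilbert--Schmidt norm. Its distance to Hilbert space is therefore $\sqrt r$, which gives the lower bound. The upper bound is Proposition~\ref{rect}.
\end{proof}

\end{document}
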